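# Closed-orbit theory without bifurcation divergences for the hydrogen atom in crossed electric and magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed-orbit sum for hydrogen in crossed fields is replaced with an integral over launch directions, to which every pericenter passage contributes an explicit, finite amplitude. No closed orbits, ghost orbits or bifurcation scenarios have to be identified. We prove that the integral is the first term of an asymptotic expansion of the photo-absorption spectrum that is uniform through all bifurcations, including the breaking of rotational symmetry. For weak fields of relative strength $\varepsilon$, the expansion remains valid for $\varepsilon^{-2}$ Kepler periods. A signal of this length determines the positions and strengths of separated lines to any order in the effective Planck constant. In very weak perpendicular fields, this is shown to cover all but an arbitrarily small fraction of the lines.

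## I. Introduction

Closed-orbit theory, due to Du and Delos [1] and Bogomolny [2], explains the oscillations in Rydberg spectra by classical orbits that leave the nucleus and come back to it. Let $\psi_D=D|i\rangle$ be the dipole operator applied to the initial state. The spectrum is the imaginary part of the response function $g(E)=\pi^{-1}\langle\psi_D|(H-E-i0)^{-1}|\psi_D\rangle$. In crossed fields its oscillatory part is approximated by

$$g^{\rm osc}=4\pi\sum_{\rm c.o.}\frac{\mathcal Y^*(\Omega_f)\,\mathcal Y(\Omega_i)}{\sqrt{|M|}}\;e^{iS-i\pi\mu/2}.\tag{1}$$

Here $S$ is the action, $\mu$ the Maslov index and $\mathcal Y$ the angular distribution of the outgoing wave. The stability determinant $M$ measures how the final angular momentum depends on the launch direction.

Bartsch, Main and Wunner [3] applied harmonic inversion to (1). They found the strongest lines of the manifolds $n=6$ to $11$, but no converged line strengths. They traced this limitation to missing orbits and, above all, to bifurcations, at which $M$ vanishes [4]. They derived uniform approximations for the fold and the cusp and left two problems open. One is to group the orbits into bifurcation scenarios automatically. The other is to describe symmetry breaking and a tangent bifurcation by one approximation.

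Further scenarios have since been treated for a single external field [5,6]. In crossed fields, energy levels have been obtained by torus quantization [7,8]. These methods come without error bounds.

In this paper we show that (1) can be replaced with

$$g^{\rm osc}=2i\int_{S^2}d\Omega\sum_k\mathcal Y^*(\Omega_k)\,\mathcal Y(\Omega)\,\Delta_k^{1/2}\,e^{w(iS_k-r_k)}.\tag{2}$$

The sum runs over the pericenter passages of the trajectory launched in direction $\Omega$. The quantities $S_k$ and $r_k$ are the scaled action and the scaled distance from the nucleus at passage $k$, and $w$ is the scaling parameter. The determinant $\Delta_k$ never vanishes or diverges. Both open problems of [3] are thereby removed. We prove error bounds to all orders, extend them to long times in weak fields, and deduce that the signal determines individual lines together with their strengths.

Superpositions of Gaussian waves are a known way to avoid caustics [9–13], and semiclassical Green's functions with localized sources were studied in [14]. We also borrow Pauli's first-order treatment of the fields [15] and an interpolation argument from super-resolution theory [16]. To our knowledge, the pericenter formula, its long-time validity and the resulting quantization with error bounds are new. The work is entirely analytical.

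Section II introduces the regularized Hamiltonian. Section III constructs the outgoing wave, and Section IV derives (2) with its corrections. Section V treats long signals, and Section VI turns to individual lines.

## II. The classical Hamiltonian

In atomic units,

$$H=\tfrac12\mathbf p^2-\frac1r+\tfrac12\mathbf B\cdot\mathbf L+\tfrac18|\mathbf B\times\mathbf x|^2+\mathbf F\cdot\mathbf x.\tag{3}$$

The angle between the fields is arbitrary until Section VI B. We measure lengths in units of $w^2$ and times in units of $w^3$, and put $\tilde E=w^2E$, $\tilde{\mathbf B}=w^3\mathbf B$, $\tilde{\mathbf F}=w^4\mathbf F$. The effective Planck constant is $h=1/w$. The scaling used in [3] is $\tilde B=1$.

We use Kustaanheimo–Stiefel coordinates $u\in\mathbb R^4$ [17], in which $\mathbf x$ is quadratic in $u$ and $r=|u|^2/2$. The points with the same $\mathbf x$ form a circle, called a fiber. It is generated by the constraint $C=P\cdot Ju$, where $J$ is antisymmetric and $J^2=-1$. Physical wave functions are constant on fibers, and $d^3x$ corresponds to $|u|^2d^4u/2\pi$. The scaled operator $|u|^2(\tilde H-\tilde E)$ is the Weyl quantization of

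$$K=\tfrac12P^2-2+|u|^2\left(\tfrac12\tilde{\mathbf B}\cdot\mathbf L+\tfrac18|\tilde{\mathbf B}\times\mathbf x|^2+\tilde{\mathbf F}\cdot\mathbf x-\tilde E\right).\tag{4}$$

The generators $\mathbf L$ of rotations are bilinear in $u$ and $P$. The time $\tau$ of the flow of $K$ is related to the scaled physical time by $dt=|u|^2d\tau$.

Let $(X,P)$ be the trajectory that starts at $u=0$ with momentum $p$, where $|p|=2$. Its launch direction $\Omega$ is that of $\mathbf x(p)$. For functions constant on fibers, $\int dp=4\pi\int d\Omega$. These trajectories satisfy $K=C=0$ and fill a Lagrangian manifold $\Lambda$ with coordinates $\alpha=(\tau,p)$. Their action $S=\int P\cdot dX$ obeys

$$dS=P\cdot dX+t\,d\tilde E.\tag{5}$$

As usual, $|i\rangle$ is a field-free bound state. Then $f(v)=|v|^2\psi_D(\mathbf x(v))$ is a polynomial times a Gaussian. With $\varphi(u)=h^{-2}f(u/h)$, scaling gives $g=\langle\varphi|\psi\rangle/2\pi^2$, where $\psi$ is the outgoing solution of $\hat K\psi=\varphi$. We put

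$$\mathcal Y(\Omega)=\frac1{(2\pi)^2}\int e^{-ip\cdot v}f(v)\,d^4v=\frac1{2\pi}\int J_0\!\left(2\sqrt{r+\Omega\cdot\mathbf x}\right)\psi_D\,d^3x.\tag{6}$$

The second form, in atomic units, follows by averaging over fibers. Its partial-wave expansion is the function $\mathcal Y$ of (1).

Let $\chi$ be a real, even, smooth window that is supported in $[-T,T]$ and equals 1 on $[-T/2,T/2]$. The exact spectrum at finite resolution is, in atomic units,

$$\rho_\chi(E)=\frac1{2\pi}\int\chi(\delta t/w^3)\,e^{iEt}\,\langle\psi_D|e^{-iHt}|\psi_D\rangle\,dt.\tag{7}$$

We consider two regimes.

**(a) Arbitrary fields.** Here $\delta=1$, and $(\tilde E,\tilde{\mathbf B},\tilde{\mathbf F})$ ranges over any compact set.

**(b) Weak fields and long signals.** Here $\delta=\varepsilon^2$, $\tilde{\mathbf B}=\varepsilon\mathbf B_1$ and $\tilde{\mathbf F}=\varepsilon\mathbf F_1$, with $|\mathbf B_1|,|\mathbf F_1|\le1$ and $|\tilde E+\frac12|\le\varepsilon^2$. We require $h^\gamma\le\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant and $\gamma$ is arbitrary but fixed.

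All estimates are for $h\to0$ and are uniform over these ranges. Their constants may depend on $\chi$, $\psi_D$, $\gamma$ and the order of the expansion. Stationary phase, short-time WKB theory and the Weyl calculus are used in their standard forms [18].

## III. The Gaussian-wave formulation of closed-orbit theory

### A. General formalism

Let $\alpha\mapsto(X,P)$ parametrize a Lagrangian manifold with $dS=P\cdot dX$. With $y=u-X$, define

$$I[a](u)=\frac1{(2\pi h)^2}\int a(\alpha)\,e^{i\Phi/h}\,d\alpha,\qquad\Phi=S+P\cdot y+\tfrac i2|y|^2.\tag{8}$$

Amplitudes are asymptotic series $a_0+ha_1+\dots$ and transform as densities. Put $Z=\partial_\alpha(P-iX)$. The Lagrangian property makes $X_\alpha^TP_\alpha$ symmetric, so that

$$Z^\dagger Z=X_\alpha^TX_\alpha+P_\alpha^TP_\alpha,\qquad\partial_\alpha\Phi=Z^Ty.\tag{9}$$

The first identity shows that $Z$ is invertible everywhere, also at caustics. The second gives $y\,e^{i\Phi/h}=(h/i)(Z^T)^{-1}\partial_\alpha e^{i\Phi/h}$. An integration by parts therefore uses up one factor $y$, removes at most one more, and produces a factor $h$. This yields a rule that we use repeatedly.

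**Reduction rule.** *Under the integral (8), a monomial of degree $m$ in $y$ can be replaced with $h^{\lceil m/2\rceil}$ times an amplitude that is independent of $u$.*

Taylor remainders are controlled by $|y|^me^{-|y|^2/2h}=O(h^{m/2})$. On an embedded piece of the manifold, the Gaussian overlaps give $\|I[a]\|^2=\int|a_0|^2|\det Z|^{-1}d\alpha+O(h)$. Hence $I[a]$ determines $a$ locally, order by order.

Let $\Gamma=\Gamma_0+h\Gamma_1+\dots$ be a symbol with $\Gamma_0$ real. Let $(X,P)$ follow the flow of $\Gamma_0$, with $\dot S=P\cdot\dot X-\Gamma_0$. When $\Gamma$ is expanded about $(X,P)$, the constant and linear terms cancel by Hamilton's equations, leaving

$$\left(\tfrac hi\partial_\tau+\hat\Gamma\right)e^{i\Phi/h}=\left[\tfrac12y\cdot Wy+\tfrac h{2i}\operatorname{tr}(\Gamma_{uP}+i\Gamma_{PP})+h\Gamma_1+R\right]e^{i\Phi/h}.\tag{10}$$

Subscripts $u,P$ denote derivatives of $\Gamma_0$, and $W=\Gamma_{uu}-\Gamma_{PP}+i(\Gamma_{uP}+\Gamma_{Pu})$. The remainder $R$ consists of terms $h^jy^m$ with $2j+m\ge3$. It is linear in the third and higher derivatives of $\Gamma_0$ and in $\Gamma_1,\Gamma_2,\dots$

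The reduction rule turns $\frac12y\cdot Wy$ into $(h/2i)\operatorname{tr}(WX_\alpha Z^{-1})+O(h^2)$. The linearized equations of motion give $\dot Z=-(\Gamma_{uP}+i\Gamma_{PP})Z-WX_\alpha$. Thus $\frac hi\partial_\tau+\hat\Gamma$, applied under the integral (8), acts on the amplitude as

$$\mathcal T=\frac hi\left(\partial_\tau-\tfrac12\partial_\tau\ln\det Z\right)+h\Gamma_1+h^2\mathcal T_2+\dots,\tag{11}$$

where the $\mathcal T_j$ are differential operators in $\alpha$.

This has two consequences. If $\tau$ is one of the coordinates $\alpha$ and $\Gamma_0=0$ on the manifold, the total $\tau$-derivative drops out and $\hat\Gamma I[a]=I[\mathcal Ta]$. If $\tau$ is an external parameter, solving $\mathcal Ta=0$ shows that $e^{-i\tau\hat\Gamma/h}$ maps $I[a]$ to a superposition on the transported manifold. The new amplitude is obtained from $a$ by an invertible series of differential operators.

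### B. The outgoing wave

Fix a small $\tau_1$. Let $\beta(\tau)$ be smooth, equal to 1 for $\tau\le\tau_1$ and to 0 for $\tau\ge2\tau_1$. Define

$$\psi^0=\frac ih\int_0^\infty\beta\,e^{-i\tau\hat K/h}\varphi\,d\tau,\qquad\text{so that}\qquad\hat K\psi^0=\varphi+\int\beta'e^{-i\tau\hat K/h}\varphi\,d\tau.\tag{12}$$

In this definition the last term of (4) is cut off outside a ball, which makes $\hat K$ self-adjoint. The cut-off has no effect, since $\psi^0=O(h^\infty)$ outside a smaller ball.

The term $\bar\rho=\operatorname{Im}\langle\varphi|\psi^0\rangle/2\pi^2$ is the smooth background. Stationary phase at $\tau=0$ expands it in powers of $h$, with coefficients smooth in $\tilde E$ and leading term $\int|\mathcal Y|^2d\Omega$.

There are no caustics on the support of $\beta'$. Near the shell $|p|=2$, the Van Vleck formula gives the leading term of $e^{-i\tau\hat K/h}\varphi$ as $-\hat f(p)\,|\det\partial X/\partial p|^{-1/2}e^{iS/h}$. Here $\hat f$ is the Fourier transform in (6). The $\tau$-integral is stationary at $K=0$, where $|\det\partial X/\partial p|\,\partial_\tau^2S=2|\det X_\alpha|$. The last term of (12) is therefore

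$$(2\pi h)^{1/2}\,\beta'\,\mathcal Y\,e^{-3\pi i/4}\,|2\det X_\alpha|^{-1/2}\,e^{iS/h}\tag{13}$$

to leading order.

For comparison, stationary phase at $X(\alpha)=u$ gives $I[a]\sim a\,\det(iZ^TX_\alpha)^{-1/2}e^{iS/h}$. For small $\tau$ we have $iZ^TX_\alpha\approx\operatorname{diag}(4,i\tau,i\tau,i\tau)$, which fixes the branch:

$$\det(iZ^TX_\alpha)^{1/2}=e^{3\pi i/4}\,|2\det X_\alpha|^{1/2}\,\Delta^{1/2},\qquad\Delta=\frac{\det Z(\tau,p)}{\det Z(0,p)}.\tag{14}$$

The root $\Delta^{1/2}$ is continued along the trajectory from its initial value 1. By (9), this is possible for all times.

Both expansions continue to all orders, and the second can be inverted order by order. Hence the last term of (12) equals $(2\pi h)^{1/2}I[c]+O(h^\infty)$, with $c_0=\beta'\mathcal Y\Delta^{1/2}$. We define an amplitude $a$ on $\Lambda$ by

$$\frac ih\,\mathcal Ta=-c,\qquad a=0\quad\text{for }\tau<\tau_1,\tag{15}$$

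with $\mathcal T$ formed from $K$. This is a recursion of ordinary differential equations along the trajectories. Its first solution is $a_0=(1-\beta)\mathcal Y\Delta^{1/2}$.

### C. Signals of finite length

We now let the energy vary as $\tilde E+\delta\eta$, with $|\eta|\le1$, and put $s=\delta t$ on $\Lambda$. The derivation requires one condition.

**(U)** *The part $s\le T+2$ of $\Lambda$ has coordinates $(\sigma,p)$ in which $\sigma$ ranges over an interval of length $O(1/\delta)$, and $d\tau/d\sigma$ is bounded above and below. In these coordinates $X$, $P$, $s$, $Z^{-1}$ and every $a_j$ are bounded, together with all derivatives in $(\sigma,p,\eta)$.*

In regime (a) this follows from compactness, with $\sigma=\tau$. Indeed, energy conservation gives $|\dot{\mathbf x}|^2=O(1+r)$ for $r\ge1$, so trajectories stay bounded for bounded $t$. They cross the neighborhood of $u=0$ with speed close to 2, so $\tau=O(1+t)$. For regime (b), (U) is proved in Section V.

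Let $\zeta(s)$ equal 1 for $s\le T+1$ and 0 for $s\ge T+2$. Put

$$\psi_\eta=\psi^0+\frac ih(2\pi h)^{1/2}I[\zeta a],$$

cut off in space beyond the trajectories. By (12) and (15), $\hat K\psi_\eta=\varphi+R_\eta$. Up to $O(h^\infty)$, the term $R_\eta$ is a superposition supported in $s\ge T+1$. The errors remain $O(h^\infty)$ after differentiation in $u$ and $\eta$.

Take a cut-off $\theta(\eta)$ equal to 1 near 0, and form

$$\psi(t)=\int\theta(\eta)\,e^{-i(\tilde E+\delta\eta)t/h}\,\psi_\eta\,d\eta.$$

This function solves the time-dependent Schrödinger equation in $\mathbb R^3$ with two sources, the corresponding transforms of $\varphi/|u|^2$ and $R_\eta/|u|^2$. The factor $|u|^{-2}$ is harmless: it leaves a weight $|u|^{-2}$ in the squared norm, which is integrable in $\mathbb R^4$. For the same reason $\psi_\eta$ lies in the domain of $H$.

By (5), $\partial_\eta\Phi=s+O(|y|)$. Repeated integration by parts in $\eta$ therefore shows that the second source is $O(h^\infty)(1+|\delta t|)^{-2}$ for $\delta t\le T$. Moreover, $\psi(t)\to0$ as $t\to-\infty$. By Duhamel's formula and unitarity, $\psi(t)$ agrees with the exact retarded solution for the first source up to $O(h^\infty)$, as long as $\delta t\le T$.

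Integrating against the window gives

$$\rho_\chi=\frac1{2\pi^2}\operatorname{Im}\int\hat\chi(\lambda)\,\theta(h\lambda)\,\langle\varphi|\psi_{h\lambda}\rangle\,d\lambda+O(h^\infty),\qquad\hat\chi(\lambda)=\frac1{2\pi}\int\chi(s)\,e^{i\lambda s}ds.\tag{16}$$

The part of the exact spectrum on which $\theta\ne1$ lies in the rapidly decreasing tail of $\hat\chi$ and is absorbed in the error.

Only $|\lambda|\le h^{-1/4}$ matters in (16). There, $\Phi/h$ differs from its value at $\eta=0$ by $\lambda s+\lambda y\cdot\partial_\eta(P-iX)+O(h\lambda^2)$. We expand everything except $e^{i\lambda s}$, use $\int\hat\chi\,\lambda^me^{i\lambda s}d\lambda=(-i\partial_s)^m\chi$, and apply the reduction rule. The smooth background is unchanged, because $\chi=1$ near 0. We obtain

$$\rho_\chi=\bar\rho+\frac1{2\pi^2}\operatorname{Im}\left[\frac ih(2\pi h)^{1/2}\langle\varphi|I[a^\chi]\rangle\right]+O(h^\infty),\tag{17}$$

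where $a^\chi$ is a series with bounded coefficients and $a^\chi_0=\chi(s)a_0$.

## IV. Uniform approximations

### A. The pericenter integral

Substituting $u=hv$ gives

$$\langle\varphi|I[a^\chi]\rangle=\int a^\chi\,\mathcal F\,e^{i\Psi/h}\,d\alpha,\qquad\Psi=S-P\cdot X+\tfrac i2|X|^2,\tag{18}$$

where $\mathcal F=(2\pi)^{-2}\int f^*(v)\,e^{iP\cdot v+X\cdot v-h|v|^2/2}\,d^4v$ is smooth in $X$, $P$ and $h$.

The region $r\ge r_0$ contributes an exponentially small amount for any fixed $r_0>0$. For small $r_0$ we have $d^2r/d\tau^2=4+O(|X|^2)>0$ in the ball $r<r_0$. Each visit to this ball therefore contains exactly one pericenter, which depends smoothly on $\Omega$.

We label the pericenters after launch by $k$ and mark their data with this index. The return direction $\Omega_k$ is that of $\mathbf x(P_k)$. Since $X\cdot\dot X=X\cdot P$, we have $X_k\cdot P_k=0$, and hence $\Psi_k=S_k+ir_k$.

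Put $\tau'=\tau-\tau_k$. By (9), $\partial_\tau\Psi=-X\cdot(\dot P-i\dot X)$. Equation (4) gives $\dot P=O(|X|)$, and $X\cdot\dot X=4\tau'$ up to terms of third order in $(\tau',X_k)$. Consequently

$$\Psi=\Psi_k+2i\tau'^2+\mathcal D,$$

where $\mathcal D$ is smooth and vanishes to third order in $(\tau',X_k)$.

We expand the amplitude and $e^{i\mathcal D/h}$ in $(\tau',X_k)$. The Gaussian $e^{-(2\tau'^2+r_k)/h}$ controls the remainders. Integration over $\tau'$ gives $(\pi h/2)^{1/2}$ times Gaussian moments, so a power $\tau'^m$ yields either zero or a multiple of $h^{m/2}$.

The powers of $X_k$ obey the reduction rule again. To see this, consider the four components of $\partial_\alpha\Psi=-Z^TX$ at the pericenter. The component along the fiber vanishes, the $\tau$-component is quadratic in $X_k$, and the other two are $\partial_\Omega\Psi_k$. Since $Z^{-1}$ is bounded and $r_0$ is small, these equations express $X_k$ as a smooth linear combination of the derivatives $\partial_\Omega\Psi_k$. We can therefore integrate by parts in $\Omega$.

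Altogether, a monomial of degree $m$ in $(\tau',X_k)$ costs a factor $h^{\lceil m/2\rceil}$. The term $(\mathcal D/h)^j$ is then of order $h^{\lceil3j/2\rceil-j}$, which is $O(h)$ for every $j\ge1$. At leading order only the amplitude at the pericenter survives, with $\mathcal F$ replaced by $\mathcal Y^*(\Omega_k)$. The prefactors combine to

$$\frac1{2\pi^2}\cdot\frac ih(2\pi h)^{1/2}\cdot4\pi\left(\frac{\pi h}2\right)^{1/2}=2i.$$

Each trajectory has $O(1/\delta)$ pericenters in the window. This proves the main formula.

**Result 1.** *In regimes (a) and (b), for every $N$,*

$$\rho_\chi=\bar\rho+2\operatorname{Re}\sum_{j=0}^{N-1}h^j\int_{S^2}d\Omega\sum_{k:\,r_k<r_0}A_k^{(j)}(\Omega)\,e^{(iS_k-r_k)/h}+O(h^N/\delta).\tag{19}$$

*The amplitudes are smooth, uniformly bounded and independent of $h$, and they vanish for $\delta t_k>T$. They are determined by the real trajectories through (15) and the reductions above. The leading amplitude is*

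$$A_k^{(0)}=\chi(\delta t_k)\,\mathcal Y^*(\Omega_k)\,\mathcal Y(\Omega)\,\Delta_k^{1/2}.\tag{20}$$

*No assumption is made about the closed orbits.*

### B. Isolated and bifurcating orbits

The first term of (19) is the windowed form of (2). By Result 1, its error is at most

$$\text{const}\cdot h\int d\Omega\sum_ke^{-r_k/h}+O(h^\infty),\tag{21}$$

with the sum taken over the window.

In regime (a) this error is always $O(h)$, which is the size of the contribution of a single isolated orbit. At fixed parameters it is $o(h)$, by dominated convergence, unless closed orbits fill a set of launch directions of positive area. It is $O(h^2)$ if all closed orbits in the window have $M\ne0$.

The estimate is uniform in the fields down to $\tilde F=0$. It thus covers tangent and pitchfork bifurcations, sequences of them, and their combination with symmetry breaking. This includes the two vibrator scenarios, with repetition numbers 41 and 42, that were left untreated in [3].

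To recover (1), consider a closed orbit, where $X_k=0$. The Hessian of $\Psi_k$ is $-(\partial_\Omega X_k)^T\partial_\Omega(P_k-iX_k)$. The conditions $X\cdot P=C=0$ confine $\partial_\Omega X_k$ to the plane orthogonal to $P$ and $JP$. The other two columns of $Z$ are $-iP$ and $JP/2$, so the projection of $\partial_\Omega(P_k-iX_k)$ on this plane has determinant $\pm\Delta_k$. In the same plane $|\mathbf L|=|X|$, so that $\det\partial_\Omega X_k=\pm h^2M$.

The Hessian determinant is therefore $\pm h^2M\Delta_k$. If $M\ne0$, stationary phase cancels $\Delta_k^{1/2}$ in (2) and leaves $4\pi/\sqrt{|M|}$ times a power of $i$, as in (1). The divergences of (1) arise only in this last step.

The field-free atom, in which every trajectory is closed, provides a second check. At $\tilde E=-\frac12$ one finds $X=p\sin\tau$ and $\Delta^{1/2}=e^{-2i\tau}$. Hence $r_k=0$, $S_k=2\pi k$ and $\Delta_k^{1/2}=1$. Equation (2) then gives the Bohr levels at integer $w$.

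## V. Long semiclassical signals

It remains to prove (U) in regime (b), where the trajectories must be followed for $\varepsilon^{-2}$ periods. With the energy written as $-\frac12+\varepsilon^2\eta$, $|\eta|\le2$, Eq. (4) becomes

$$K=K_0-2+\varepsilon V_1+\varepsilon^2V_2,\qquad K_0=\tfrac12(P^2+|u|^2).\tag{22}$$

Here $V_1=|u|^2(\frac12\mathbf B_1\cdot\mathbf L+\mathbf F_1\cdot\mathbf x)$ and $V_2=|u|^2(\frac18|\mathbf B_1\times\mathbf x|^2-\eta)$. The trajectories stay near $K_0=2$, so symbols may be cut off outside $K_0\le4$. The idea is to absorb the entire first-order term into a quadratic Hamiltonian, under which Gaussian waves propagate exactly.

### A. Removal of the first-order term

Let a bar denote the average over the flow of $K_0$. On $C=0$ the orbits of $K_0$ are Kepler ellipses, parametrized linearly by the eccentric anomaly. For them $\overline{|u|^2}=K_0$ and $\overline{|u|^2\mathbf x}=\frac32K_0\bar{\mathbf x}$. Therefore, on $C=0$,

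$$\bar V_1=K_0Q,\qquad Q=\tfrac12\mathbf B_1\cdot\mathbf L+\tfrac32\mathbf F_1\cdot\bar{\mathbf x}.$$

This is Pauli's result [15]. The symbol $Q$ is a quadratic form that Poisson-commutes with $K_0$ and $C$.

The quadratic form $C$ is irreducible and indefinite. Hence $\bar V_1-K_0Q=CQ'$ for a quadratic form $Q'$ that commutes with $C$.

The Weyl quantization of a product of two commuting quadratic forms differs from the operator product by $h^2$ times a constant. For $K_0Q$ and $CQ'$ this constant is linear in the field vectors and invariant under rotations, so it vanishes. The quantization of $CQ'$ thus annihilates physical wave functions, and classically this term only moves the points of $\Lambda$ along fibers. We subtract it from $V_1$.

Since the flow of $K_0$ is periodic, $V_1-\bar V_1$ is the Poisson bracket of $K_0$ with a polynomial $G$ that commutes with $C$. Because $K_0$ is quadratic, the corresponding commutator identity is exact. Put $U=e^{i\varepsilon\hat G/h}$, with the sign of $G$ chosen to cancel $V_1-\bar V_1$. Egorov's theorem and Taylor's formula in $\varepsilon$ give

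$$U\hat KU^{-1}=\hat K_0-2+\varepsilon\hat K_0\hat Q+\varepsilon^2\hat V_3.$$

Multiplication by $1-\varepsilon\hat Q$ then yields

$$\hat K'=(1-\varepsilon\hat Q)\,U\hat KU^{-1}=\hat K_0-2+2\varepsilon\hat Q+\varepsilon^2\hat V_4.\tag{23}$$

Near the trajectories, the symbols $V_3$ and $V_4$ are series in $h$ with real leading terms. Their coefficients are bounded with all derivatives, uniformly in $\varepsilon$ and $\eta$.

### B. Bounds on trajectories and amplitudes

The zero-energy trajectories of $K'$ are the images of those of $K$ under a canonical map with bounded derivatives. Their time $\sigma$ satisfies $d\tau/d\sigma=1-\varepsilon Q$.

The quadratic part $K_0+2\varepsilon Q$ commutes with $K_0$, so its flow consists of orthogonal maps of phase space. In the frame moving with this flow, the remaining vector field is $O(\varepsilon^2)$ with all derivatives. By Gronwall's inequality, all derivatives of the flow and its inverse with respect to initial data and $\eta$ stay bounded for $\sigma=O(\varepsilon^{-2})$.

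This bounds $X$ and $P$ with their derivatives and, by (9), also $Z^{-1}$. The equation $ds/d\sigma=\varepsilon^2|X|^2d\tau/d\sigma$ bounds the derivatives of $s$. It also shows that $s=T+2$ is reached at $\sigma=O(\varepsilon^{-2})$.

For the amplitudes, write $UI[a]=I'[a']$ on the transformed manifold, as in Section III A. The map $a\mapsto a'$ and its inverse have bounded coefficients. A superposition determines its amplitude locally, so (23) implies $\mathcal T'a'=0$ wherever $\mathcal Ta=0$. By (15), this holds beyond an initial interval of bounded length, on which $a'$ is bounded.

Now apply (10) to the quadratic part of $K'$. A quadratic form that commutes with $K_0$ has $\Gamma_{uu}=\Gamma_{PP}$ and antisymmetric $\Gamma_{uP}$. It therefore contributes nothing to $W$ or $R$, and its trace term is $h\omega$ with a real constant $\omega$. All other terms carry a factor $\varepsilon^2$. The equation $\mathcal T'a'=0$ thus takes the form

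$$(\partial_\sigma+i\omega)\,a_j'=\varepsilon^2\sum_{l\le j}D_{jl}\,a_l'.\tag{24}$$

Here $D_{jj}$ is multiplication by a function, and the other $D_{jl}$ are differential operators. All coefficients have bounded derivatives.

Gronwall's inequality, with induction on $j$ and on the number of derivatives, bounds every $a_j'$ for $\sigma=O(\varepsilon^{-2})$. Hence every $a_j$ is bounded with its derivatives. This proves (U) and completes the proof of Result 1.

The transformation (23) serves only as a tool in this proof. Equation (19) is evaluated with the trajectories of the original Hamiltonian.

## VI. High-resolution semiclassical spectra

### A. Stability of the harmonic inversion

We stay in regime (b) and switch the fields off smoothly beyond the scaled radius 3, which lies in the classically forbidden region. This turns the narrow Stark resonances into discrete levels. Equation (19) is unaffected, since its proof uses the Hamiltonian only near the trajectories.

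Fix $w$ and the fields, and label energies by

$$\lambda=\frac{w^3}{\varepsilon^2}\left(E+\frac1{2w^2}\right).$$

Let $\mu$ be the exact spectral measure in this variable, normalized so that the line at $\lambda_l$ has weight $m_l=w^3|\langle i|D|l\rangle|^2$. Let $\rho^{(N)}$ be the expansion (19), with $\bar\rho$ also truncated after $N$ terms. Result 1 states that

$$(\hat\chi*\mu)(\lambda)=\varepsilon^2\rho^{(N)}(\lambda)+O(h^N)\qquad\text{for }|\lambda|\le h^{-1/2}.\tag{25}$$

Harmonic inversion seeks a line spectrum that reproduces the semiclassical signal. We call a positive measure $\nu$ a *fit* if it satisfies (25) in place of $\mu$ and its total mass is bounded by a fixed power of $w$. A fit exists, because $\mu$ is one. We show that every fit contains the correct lines.

Assume that the lines of nonzero strength with $|\lambda_l|\le h^{-1/2}$ are at least a distance $d$ apart. Let $e(\lambda)$ be the distance to the nearest of them, capped at 1. Fix a line with $|\lambda_j|\le h^{-1/2}/2$.

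Let $\phi$ be a rapidly decreasing function centered at $\lambda_j$, with Fourier transform supported in $[-T/2,T/2]$. Then $\phi=\phi*\hat\chi$, and (25) gives

$$\int\phi\,d(\nu-\mu)=O(h^N).\tag{26}$$

We construct suitable test functions by interpolation, following the idea of [16]. Let $\kappa$ be an even Schwartz function with $\kappa(0)=1$, whose Fourier transform is nonnegative and supported in $[-1,1]$. Then $\kappa''(0)<0$, and $|\kappa|<1$ away from 0. With $z=T\lambda/4$, consider

$$\Pi(\lambda)=\sum_l\left[\xi_l\,\kappa(z-z_l)+\xi_l'\,\kappa'(z-z_l)\right].$$

For large $Td$, the map from the coefficients to the values and $z$-derivatives of $\Pi$ at the lines is a small perturbation of $\operatorname{diag}(1,\kappa''(0))$ in the supremum norm. Any bounded values and derivatives can therefore be prescribed, with bounded coefficients.

Let $\Pi_0$ have value 1 and derivative 0 at every line. It is close in $C^2$ to the kernel centered at the nearest line. Hence $1-\Pi_0\ge\text{const}\cdot e^2$ with a positive constant.

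Let $\varpi$ be a strictly positive Schwartz function centered at $\lambda_j$, with Fourier transform supported in $[-T/4,T/4]$. The function $\phi=\varpi(1-\Pi_0)$ vanishes at all lines in the range and is $O(h^\infty)$ outside it. From (26) and the positivity of $\nu$ we obtain

$$\int\varpi\,e^2\,d\nu=O(h^N).\tag{27}$$

Finally, let $\phi_0$ equal either 1 or $\lambda-\lambda_j$ on the cell $|\lambda-\lambda_j|<d/2$, and 0 elsewhere. Choose $\Pi$ so that $\varpi\Pi$ matches the value and derivative of $\phi_0$ at every line. Then $|\varpi\Pi-\phi_0|\le\text{const}\cdot\varpi e^2$. Equations (26) and (27) now give $\int\phi_0\,d(\nu-\mu)=O(h^N)$.

**Result 2.** *Suppose that the lines are separated by $d$ as above, and that $Td$ exceeds an absolute constant. Then every fit $\nu$ satisfies, on the cell of each line with $|\lambda_j|\le h^{-1/2}/2$,*

$$\int d\nu=m_j+O(h^N),\qquad\int(\lambda-\lambda_j)\,d\nu=O(h^N),\qquad\int(\lambda-\lambda_j)^2d\nu=O(h^N).\tag{28}$$

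*For $m_j\gg h^N$, both the relative error of the strength and the error of the position are $O(h^N/m_j)$. By (27), spurious lines near $\lambda_j$ that keep a fixed distance from the true ones have total weight $O(h^N)$.*

A manifold shares a weight of order one among at most $n^2$ lines. Lines of the corresponding mean strength $h^2$ are recovered with $N=3$. Each further term reaches lines that are weaker by another factor $h$, without any increase in signal length.

### B. Separation of the lines

We now verify the separation hypothesis in a definite range. Let $\mathbf B_1$ and $\mathbf F_1$ be fixed, nonzero and perpendicular. Let $\psi_D$ have definite parity under reflection in the plane perpendicular to $\mathbf B$, as in [3]. Assume $h^\gamma\le\varepsilon\le h^5$.

In scaled units the perturbation is $O(\varepsilon)$ relative to the Coulomb Hamiltonian, and the $n$-manifolds are a distance of order $h$ apart. At first order, each manifold splits into multiplets labelled by an integer $q$, with spacing of order $\varepsilon h$.

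Eliminating the other manifolds leaves a second-order matrix of norm $O(\varepsilon^2/h)$ and an error $O(\varepsilon^3/h^2)$. Eliminating the other multiplets adds an error $O(\varepsilon^3/h^3)$. Second-order perturbation theory therefore gives $\lambda_l$ to within $O(\varepsilon/h^4)=O(h)$. The cut-off of the fields changes the matrices by only $O(h^\infty)$, because the Coulomb states decay exponentially beyond the scaled radius 2.

Solov'ev [19] calculated the second-order energies. Up to a shift common to the multiplet, they are $B^2n^2/16$ times the eigenvalues of

$$\Theta_q=b\,(J_{1z}-J_{2z})^2-4\,(J_{1+}J_{2-}+J_{1-}J_{2+})\qquad\text{on }J_{1z}+J_{2z}=q.\tag{29}$$

The two spins have length $j=(n-1)/2$, and each is quantized along its own precession axis. The real number $b$ depends only on $nF/B$. The reflection exchanges $J_{1z}$ and $J_{2z}$.

With $\bar q=q/j$ and $\xi=(J_{1z}-J_{2z})/j$, the classical symbol of $\Theta_q/j^2$ is

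$$b\xi^2-2\sqrt{\left[(2-\bar q)^2-\xi^2\right]\left[(2+\bar q)^2-\xi^2\right]}\;\cos\vartheta.\tag{30}$$

For each $\bar q$ we exclude the finitely many critical values of (30) and its value at the endpoints $|\xi|=2-|\bar q|$.

The square root is a concave function of $\xi^2$, being the geometric mean of two positive affine functions. The values of $\xi^2$ that occur on a level set therefore form an interval. Consequently, each remaining level set is either one closed curve or two curves exchanged by the reflection.

In a window of regular values, the Bohr–Sommerfeld theorem [20] states that the spectrum is, with multiplicity and up to $O(h^\infty)$, the union of the Bohr–Sommerfeld sequences of these curves. Each sequence has spacing of order $1/j$ in (30), which is of order one in $\lambda$. For two curves the levels form doublets with one member of each parity, and only one member is excited. The other multiplets lie at a distance of order $1/\varepsilon$ in $\lambda$, far outside the range $h^{-1/2}$.

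The hypothesis of Result 2 thus holds around every level that stays away from the excluded values and from $|\bar q|=2$, with a locally uniform $d$. The excluded set has zero phase-space volume. By Weyl's law, a small neighborhood of it contains only a small fraction of the levels.

**Result 3.** *Under the assumptions of this subsection, for any prescribed fraction there is a fixed $T$ such that, for large $n$, (28) holds for all but that fraction of the excited-parity levels of the $n$-manifold. For each level, $w$ is chosen so that the level lies near $\lambda=0$.*

## VII. Conclusion

The closed-orbit sum for hydrogen in external fields has been replaced with an integral over pericenter passages whose amplitude is always finite. The error bounds hold to all orders and uniformly through every bifurcation. This disposes of the grouping problem and of the combined symmetry-breaking scenarios left open in [3]. The search for closed and ghost orbits is replaced by a quadrature over real trajectories.

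In weak fields the expansion holds for $\varepsilon^{-2}$ Kepler periods. A signal of this length determines separated lines, weak ones included, together with their strengths.

Three limitations remain. The separation of the lines is proved only for $\varepsilon\le h^5$, although the multiplets should stay apart whenever $\varepsilon\ll h$. At fixed scaled fields and $w\to\infty$, Result 1 holds but does not resolve individual lines, which become too dense for the signal lengths covered here. Finally, the bounds are asymptotic, and the accuracy and cost of (2) at the low quantum numbers studied in [3] have not been tested.
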